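\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Ld}{\mathcal L^{d}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Short proofs of regularity for the maximal function\\ of a BV function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lahti's theorem on the $1$-quasicontinuity of the non-centered maximal function of a BV function. The exceptional set is an explicit union of balls, whose capacity is controlled by the Poincar\'e inequality. We also give short proofs of his two theorems on Sobolev regularity, including the variation bound of Weigt on which one of them rests. Finally, we answer a question of Lahti and thereby remove the SBV assumption from the other.
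\end{abstract}

\section{Introduction}

Much of the regularity theory of maximal functions grew out of the $W^{1,1}$-problem of Haj{\l}asz and Onninen \cite{HO}. It asks whether the $L^p$-bound for the gradient of the maximal function, proved by Kinnunen \cite{Ki} for $1<p<\infty$, remains true for $p=1$. Our subject is the non-centered maximal function in an open set $\Om\subset\R^d$,
\[
M_\Om u(x):=\sup_{x\in B\subset\Om}\fint_B|u|\,dy,\qquad Mu:=M_{\R^d}u,
\]
where $B$ ranges over open balls. For $M$, the problem was solved on the line by Tanaka \cite{Tan} and by Aldaz and P\'erez L\'azaro \cite{APL}, and for radial functions by Luiro \cite{Lui}. Weigt proved the corresponding variation bound for characteristic functions \cite{Wei}, and for general functions when balls are replaced by cubes \cite{WeiC}. For the centered operator, see the recent preprints \cite{OAI,Lo}.

Lahti \cite{La} established three theorems on the finer regularity of the non-centered maximal function in all dimensions. The purpose of this paper is to give simpler proofs of them, using only textbook facts about BV functions. These facts and the definitions are collected in Section \ref{sec:notation}. The first theorem, on which the other two depend in \cite{La}, is the following.

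\begin{theorem}\label{thm:A}
The maximal function $M_\Om u$ of every $u\in\BV(\Om)$ is $1$-quasicontinuous.
\end{theorem}

The original proof combines four tools: the quasi-semicontinuity of BV functions \cite{CDLP}, a capacitary weak type estimate \cite{KKST}, a uniform density lemma for sets of small capacity \cite{LSA}, and a weighted version of that lemma. The first and the third also underlie the related later work \cite{LN}. In Section \ref{sec:quasi} we replace all four by one observation. For almost every $\lambda>0$, the function $w=|u|\one_{\{|u|>\lambda\}}$ is locally BV and \emph{omits the interval} $(0,\lambda)$. Hence a ball on which the mean value of $w$ falls in this gap carries a definite amount of the measure $|Dw|$. But $|Dw|$ vanishes on $\{M_\Om u<\lambda\}$, so near this set such balls cover only a set of small capacity. That is the exceptional set.

\begin{theorem}\label{thm:B}
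If $u\in\SBV(\R^d)$ and $Mu\in\BV_\loc(\R^d)$, then $Mu\in W^{1,1}_\loc(\R^d)$.
\end{theorem}

In \cite{La} this is derived from Theorem \ref{thm:A} by slicing, verifying the Lusin property on lines, and applying the Banach--Zarecki theorem. In Section \ref{sec:sobolev} we obtain it directly from the coarea formula and the ordinary weak $(1,1)$ inequality.

\begin{theorem}\label{thm:C}
For every set $E\subset\R^d$ of finite perimeter, $M\one_E$ belongs to $W^{1,1}_\loc(\R^d)$ and
$\Vert\nabla M\one_E\Vert_{L^1(\R^d)}\le C_d|D\one_E|(\R^d)$, with $C_d$ depending only on $d$.
\end{theorem}

Here \cite{La} quotes the variation bound from \cite{Wei}. In Section \ref{sec:perimeter} we prove that bound as well, for $\Om=\R^d$. We keep Weigt's reduction to unions of balls, but replace his multiscale covering argument by a computation of solid angles.

Section \ref{sec:cantor} is not needed for the three theorems above. It gives a positive answer to the Open Problem in \cite[Section 5]{La}, where the case $d=1$ was settled.

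\begin{theorem}\label{thm:D}
If $u\in\BV_\loc(\Om)$, then $M_\Om u>|\widetilde u|$ holds $|D^cu|$-almost everywhere. Consequently, Theorem \ref{thm:B} is true for all $u\in\BV_\loc(\R^d)$.
\end{theorem}

To our knowledge this is new for $d\ge2$. The closest result is due to Lahti and Weigt \cite{LW}, who treat the centered operator under a non-concavity assumption on the blow-ups of $u$. We do not address whether the hypothesis $Mu\in\BV_\loc(\R^d)$ holds for all $u\in\BV(\R^d)$.

\section{Notation and definitions}\label{sec:notation}

\subsection{Basic notation}

Throughout, $d\ge1$, the set $\Om\subset\R^d$ is open and nonempty, and $C$ stands for positive constants that depend only on $d$. Lebesgue and Hausdorff measure are written $\Ld$ and $\Hd$. Balls are open, $r_B$ is the radius of a ball $B$, and $u_B:=\fint_Bu\,dy$. We put $t_+:=\max\{t,0\}$. Each set $\{M_\Om u>t\}$ is a union of balls, so $M_\Om u$ is lower semicontinuous.

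The capacity $\capa_1(A)$ is the infimum of $\int_{\R^d}(|\varphi|+|\nabla\varphi|)\,dy$ over those $\varphi\in W^{1,1}(\R^d)$ that are at least $1$ in a neighborhood of $A$. It is monotone and countably subadditive, and
\begin{equation}\label{eq:capball}
\capa_1(B)\le Cr_B^{d-1}\qquad\text{if }r_B\le5.
\end{equation}
In particular, an $\Hd$-null set lies in open sets of arbitrarily small capacity. A function $v$ on $\Om$ is \emph{$1$-quasicontinuous} if there are open sets $G\subset\Om$ of arbitrarily small capacity for which $v|_{\Om\setminus G}$ is finite and continuous.

A number $\ell\in\R$ is the \emph{approximate limit} of $w$ at $x$ if $\{|w-\ell|>\delta\}$ has density zero at $x$ for all $\delta>0$. The set of points at which $E$ has neither density $0$ nor density $1$ is denoted by $\partial^*E$.

\subsection{Functions of bounded variation}

Our reference is \cite[Chapter 3]{AFP}. We write $\Var(w,\Om)\in[0,\infty]$ for the total variation of $w\in L^1_\loc(\Om)$. It equals $|Dw|(\Om)$ when $w\in\BV_\loc(\Om)$, and it is lower semicontinuous under $L^1_\loc$-convergence. Bounded subsets of $\BV(B)$ are precompact in $L^1(B)$. For an open set $U$ we have $\Var(\one_U,\R^d)\le\Hd(\partial U)$.

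The Poincar\'e inequality for $w\in\BV(B)$ reads
\begin{equation}\label{eq:poincare}
\fint_B|w-w_B|\,dy\le Cr_B^{1-d}|Dw|(B).
\end{equation}
If $E$ has finite perimeter and $(\one_E)_B=t\in(0,1)$, the relative isoperimetric inequality gives
\begin{equation}\label{eq:isop}
\min\{t,1-t\}^{(d-1)/d}\,r_B^{d-1}\le C|D\one_E|(B).
\end{equation}

We use the coarea formula in two forms \cite[Theorems 3.40, 3.59 and 3.61]{AFP}. For $w\in L^1_\loc(\Om)$,
\begin{equation}\label{eq:coarea1}
\Var(w,\Om)=\int_\R\Var(\one_{\{w>t\}},\Om)\,dt.
\end{equation}
If $w\in\BV_\loc(\Om)$, then $\one_{\{w>t\}}\in\BV_\loc(\Om)$ for almost every $t$, and for Borel sets $A\subset\Om$,
\begin{equation}\label{eq:coarea2}
|Dw|(A)=\int_\R\Hd(A\cap\partial^*\{w>t\})\,dt.
\end{equation}

Let $u\in\BV_\loc(\Om)$. The set of its non-Lebesgue points is $S_u$, and $\widetilde u(x)$ is its Lebesgue value at $x\notin S_u$. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, $S_u$ is $\sigma$-finite with respect to $\Hd$, and there is an $\Hd$-null Borel set $N_u\subset S_u$ with the following property. For each $x\in\Om\setminus N_u$ there are real numbers $u^\wedge(x)\le u^\vee(x)$ and a unit vector $\nu$ such that
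\begin{equation}\label{eq:FV}
\lim_{r\to0}\fint_{B^+(x,r)}|u-u^\vee(x)|\,dy=0=\lim_{r\to0}\fint_{B^-(x,r)}|u-u^\wedge(x)|\,dy,
\end{equation}
where $B^\pm(x,r):=\{y\in B(x,r):\pm\langle y-x,\nu\rangle>0\}$. Outside $S_u$, both numbers equal $\widetilde u(x)$. It follows at once that
\begin{equation}\label{eq:upper}
\lim_{r\to0}\fint_{B(x,r)}(u-s)_+\,dy=0\qquad\text{for }x\in\Om\setminus N_u\text{ and }s\ge u^\vee(x).
\end{equation}

The Cantor part $D^cu$ is the restriction to $\Om\setminus S_u$ of the singular part of $Du$. The classes $\SBV$ and $\SBV_\loc$ are defined by the condition $D^cu=0$, and $\one_E\in\SBV_\loc(\R^d)$ if $E$ has finite perimeter. By the chain rule \cite[Theorem 3.99]{AFP}, $f\circ u\in\BV_\loc(\Om)$ and $|D(f\circ u)|\le|Du|$ for every $1$-Lipschitz function $f$, and $|D^c|u||=|D^cu|$. This allows us to replace $u$ by $|u|$ in all the theorems.

\section{Preliminary results}\label{sec:prelim}

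We begin with a standard consequence of the coarea formula; compare \cite[Proposition 3.92]{AFP}.

\begin{lemma}\label{lem:local}
Suppose that $w\in\BV_\loc(\Om)$ has an approximate limit at each point of a Borel set $A\subset\Om$. If all these limits are zero, or if $A$ is $\sigma$-finite with respect to $\Hd$, then $|Dw|(A)=0$.
\end{lemma}

\begin{proof}
A point of $A$ can lie in $\partial^*\{w>t\}$ only if the approximate limit there is $t$. In the first case, the sets $A\cap\partial^*\{w>t\}$ are thus empty for $t\ne0$. In the second case they are pairwise disjoint, so at most countably many have positive $\Hd$-measure. Now apply \eqref{eq:coarea2}.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{eq:H}
0\le u\in\BV_\loc(\Om),\quad\text{and either }u\in L^1(\Om),\text{ or }\Om=\R^d\text{ and }Mu\not\equiv\infty.
\end{equation}
When $\Om=\R^d$, enlarging a ball $B$ concentrically until it contains $x$ shows that
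\begin{equation}\label{eq:enlarge}
u_B\le\Big(1+\frac{\dist(x,B)}{r_B}\Big)^dMu(x).
\end{equation}
The next two lemmas deal with large balls and with small balls. They are elementary, and in substance they appear in \cite[Sections 3 and 4]{La}.

\begin{lemma}\label{lem:large}
Let $x\in\Om$, and let $B_j\subset\Om$ be balls with $\dist(x,B_j)\to0$ and $\inf_jr_{B_j}>0$. Then $\limsup_{j}u_{B_j}\le M_\Om u(x)$.
\end{lemma}

\begin{proof}
For $\Om=\R^d$ this follows from \eqref{eq:enlarge}, so let $u\in L^1(\Om)$. Pass to a subsequence along which $u_{B_j}$ tends to the upper limit. If the radii are unbounded, this limit is $0$. Otherwise we may assume that the centers and radii converge. The limit ball $B(z,r)$ lies in $\Om$, and $|x-z|\le r$ and $u_{B_j}\to u_{B(z,r)}$. Choose $\rho>0$ with $B(x,\rho)\subset\Om$. For $0<s<1$, the set
\[
\{y:(1-s)(|y-z|^2-r^2)+s(|y-x|^2-\rho^2)<0\}
\]
is a ball that contains $x$ and lies in $B(z,r)\cup B(x,\rho)\subset\Om$. It tends to $B(z,r)$ as $s\to0$, whence $u_{B(z,r)}\le M_\Om u(x)$.
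\end{proof}

\begin{lemma}\label{lem:small}
For every $x\in\Om\setminus N_u$,
\[
\lim_{R\to0}\ \sup_{B\ni x,\ r_B<R}u_B\le u^\vee(x)\le M_\Om u(x)<\infty.
\]
\end{lemma}

\begin{proof}
If $B\ni x$ is small, then $u_B\le u^\vee(x)+2^d\fint_{B(x,2r_B)}(u-u^\vee(x))_+\,dy$, so \eqref{eq:upper} gives the first inequality. The ball $B(x+r\nu,r)\subset B^+(x,2r)$ has $x$ on its boundary. Hence Lemma \ref{lem:large}, applied to a constant sequence, and \eqref{eq:FV} give $M_\Om u(x)\ge u_{B(x+r\nu,r)}\to u^\vee(x)$ as $r\to0$. Finally, for each $R>0$ the mean values over balls $B\ni x$ with $r_B\ge R$ are bounded, either because $u\in L^1(\Om)$, or by \eqref{eq:enlarge} applied at a point where $Mu$ is finite. Together with the first inequality, this shows that $M_\Om u(x)<\infty$.
\end{proof}

\section{Quasicontinuity}\label{sec:quasi}

The following lemma is the main step. Its combination of the intermediate value theorem with a covering argument is borrowed from the proof of the boxing inequality; see \cite{Gus,KKST} and also \cite{Wei}. The gap in the range of $w$ lets us run this argument on mean values instead of densities.

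\begin{lemma}\label{lem:gap}
Let $a,\eps>0$, and let $w\in\BV_\loc(\Om)$ take its values in $\{0\}\cup[2a,\infty)$. Put
\[
Z:=\Big\{x\in\Om:\lim_{r\to0}w_{B(x,r)}=0\Big\}.
\]
Then there is an open set $G\subset\Om$ with $\capa_1(G)<\eps$ such that each $x\in Z$ is the center of a ball $B_x\subset\Om$ with the following property: every ball $B\subset B_x$ with $w_B\ge a$ is contained in $G$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:local} gives $|Dw|(Z)=0$, so there are open sets $U$ with $Z\subset U\subset\Om$ and $|Dw|(U)$ arbitrarily small. Let $G$ be the union of the family
\[
\mathcal F:=\{B:\ \overline B\subset U,\ r_B\le1,\ w_B=a\}.
\]
Since $|w-a|\ge a$ everywhere, \eqref{eq:poincare} shows that $ar_B^{d-1}\le C|Dw|(B)$ for all $B\in\mathcal F$. The $5$-covering theorem provides disjoint balls $B_i\in\mathcal F$ whose fivefold dilates cover $G$. By \eqref{eq:capball},
\[
\capa_1(G)\le C\sum_ir_{B_i}^{d-1}\le\frac Ca|Dw|(U),
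\]
which is less than $\eps$ for a suitable $U$.

For $x\in Z$, choose a ball $B_x$ centered at $x$, of radius at most $1$, with $\overline{B_x}\subset U$ and $w_{B_x}<a$. Suppose that $B\subset B_x$ and $w_B\ge a$. Interpolating the center and the radius linearly, we get an increasing family of balls from $B$ to $B_x$, along which the mean value of $w$ varies continuously. One of these balls has mean value $a$. It belongs to $\mathcal F$ and contains $B$.
\end{proof}

We now prove Theorem \ref{thm:A} in the generality of \cite[Theorem 4.1]{La}. The condition $Mu\not\equiv\infty$ is not stated there, but it is needed for finiteness, as $u(x)=|x|$ shows.

\begin{theorem}\label{thm:quasi}
Suppose that $u\in\BV_\loc(\Om)\cap L^1(\Om)$, or that $\Om=\R^d$, $u\in\BV_\loc(\R^d)$ and $Mu\not\equiv\infty$. Then $M_\Om u$ is $1$-quasicontinuous.
\end{theorem}

\begin{proof}
We may assume \eqref{eq:H}. Choose a dense sequence $(\lambda_k)_{k\ge1}$ in $(0,\infty)$ with $\one_{\{u>\lambda_k\}}\in\BV_\loc(\Om)$. Then
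\[
w_k:=u\one_{\{u>\lambda_k\}}=(u-\lambda_k)_++\lambda_k\one_{\{u>\lambda_k\}}\in\BV_\loc(\Om).
\]
Let $\eps>0$. Apply Lemma \ref{lem:gap} to $w_k$ with $a_k:=\min\{\lambda_k/2,1/k\}$ to obtain sets $Z_k$ and $G_k$ with $\capa_1(G_k)<2^{-k-1}\eps$. Let $G_0\subset\Om$ be an open set containing $N_u$ with $\capa_1(G_0)<\eps/2$, and put $G:=\bigcup_{k\ge0}G_k$. Then $\capa_1(G)<\eps$, and $M_\Om u$ is finite outside $G$ by Lemma \ref{lem:small}. It remains to show that $M_\Om u|_{\Om\setminus G}$ is upper semicontinuous.

Fix $x\in\Om\setminus G$ and $t>s:=M_\Om u(x)$. Choose $k$ with $s<\lambda_k<t-1/k$. We have
\[
0\le w_k\le\frac{\lambda_k}{\lambda_k-s}(u-s)_+,
\]
and $s\ge u^\vee(x)$ by Lemma \ref{lem:small}. So $x\in Z_k$ by \eqref{eq:upper}. Let $B_x$ be the corresponding ball from Lemma \ref{lem:gap}. Since $u\le\lambda_k+w_k$, any ball with $u_B>t$ satisfies $(w_k)_B>1/k\ge a_k$. Therefore
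\begin{equation}\label{eq:key}
B\subset B_x\ \text{ and }\ u_B>t\quad\Longrightarrow\quad B\subset G.
\end{equation}
Suppose that there are points $y_j\in\Om\setminus G$ with $y_j\to x$ and $M_\Om u(y_j)>t$. Take balls $B_j\subset\Om$ with $y_j\in B_j$ and $u_{B_j}>t$. By \eqref{eq:key}, none of them lies in $B_x$, so their radii are bounded away from zero. Lemma \ref{lem:large} gives $t\le M_\Om u(x)$, a contradiction.
\end{proof}

\section{Sobolev property}\label{sec:sobolev}

Here $\Om=\R^d$. We first show that $Mu$ has no approximate jumps, and then identify its derivative by means of Lemma \ref{lem:local}.

\begin{lemma}\label{lem:apcont}
Assume \eqref{eq:H}. At every $x\in\R^d\setminus N_u$, the function $Mu$ has the approximate limit $Mu(x)$.
\end{lemma}

\begin{proof}
Put $s:=Mu(x)$ and $f:=(u-s)_+$, and fix $K\ge1$ and $\delta>0$. Let $y\in B(x,r)$ and let $B\ni y$ be a ball. If $r_B\ge Kr$, then $u_B\le(1+1/K)^ds$ by \eqref{eq:enlarge}. Otherwise $B\subset B(x,3Kr)$, and so $u_B\le s+M(f\one_{B(x,3Kr)})(y)$. The weak $(1,1)$ inequality for $M$ now yields
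\[
\Ld\big(B(x,r)\cap\{Mu>(1+1/K)^ds+\delta\}\big)\le\frac C\delta\int_{B(x,3Kr)}f\,dy.
\]
By Lemma \ref{lem:small} and \eqref{eq:upper}, the right-hand side is $o(r^d)$ as $r\to0$. Since $K$ and $\delta$ are arbitrary and $Mu$ is lower semicontinuous, the claim follows.
\end{proof}

The next theorem contains Theorem \ref{thm:B}, as well as its more general version \cite[Theorem 6.2]{La}. As in \cite{HM,La}, we separate the set where $Mu=u$ from the sets where small balls play no role.

\begin{theorem}\label{thm:sobolev}
If $u\in\SBV_\loc(\R^d)$ and $Mu\in\BV_\loc(\R^d)$, then $Mu\in W^{1,1}_\loc(\R^d)$. Moreover, $Mu$ itself is locally absolutely continuous on almost every line parallel to a coordinate axis.
\end{theorem}

\begin{proof}
We may assume \eqref{eq:H}. Write $v:=Mu$ and
\[
v_k(x):=\sup\{u_B:\ x\in B,\ r_B\ge1/k\},\qquad k\in\N.
\]
Enlarging balls concentrically gives $v_k(x)\le(1+k|x-y|)^dv_k(y)$ for all $x,y$. As $v_k\le v\not\equiv\infty$, each $v_k$ is finite and locally Lipschitz. By Lemma \ref{lem:small}, the complement of $S_u$ is covered by the Borel sets
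\[
A_0:=\{x\notin S_u:v(x)=\widetilde u(x)\},\qquad A_k:=\{x\notin S_u:v(x)=v_k(x)\},\quad k\in\N.
\]
By Lemma \ref{lem:apcont}, the function $v-u$ has approximate limit zero on $A_0$, and $v-v_k$ has approximate limit zero on $A_k$. Lemma \ref{lem:local} therefore shows that $Dv=Du$ on $A_0$ and $Dv=\nabla v_k\,\Ld$ on $A_k$. The same two lemmas give $|Dv|(S_u\setminus N_u)=0$, and $|Dv|(N_u)=0$ by \eqref{eq:coarea2}. Altogether,
\begin{equation}\label{eq:singular}
|Dv|(A)\le|Du|(A\cap A_0)\qquad\text{for all Borel sets $A$ with }\Ld(A)=0.
\end{equation}
So far we have only used that $u\in\BV_\loc(\R^d)$. Since $D^cu=0$ and $A_0\cap S_u=\emptyset$, the right-hand side of \eqref{eq:singular} vanishes. Thus $v\in W^{1,1}_\loc(\R^d)$.

For the last assertion, fix a coordinate direction. A test function for the capacity of an open set $G$ has variation at least $1$ on almost every line in this direction that meets $G$. Hence the projection of $G$ has $\Hd$-measure at most $\capa_1(G)$, and by Theorem \ref{thm:quasi}, $v$ is continuous on almost every such line. It must then coincide, on almost every line, with its absolutely continuous representative.
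\end{proof}

\section{Sets of finite perimeter}\label{sec:perimeter}

We need an estimate for the perimeter of a union of balls. Up to the constant, it also follows from Weigt's Vitali-type lemma for the boundary \cite{WeiV}. We prove it directly from the classical formula for the solid angle.

\begin{lemma}\label{lem:angle}
Let $\mu$ be a finite Borel measure on $\R^d$ and let $\kappa>0$. If $U$ is a union of balls $B$ that satisfy $\mu(B)\ge\kappa r_B^{d-1}$, then
\[
\Var(\one_U,\R^d)\le\frac{2^{d-1}\Hd(\mathbb S^{d-1})}{\kappa}\,\mu(U).
\]
\end{lemma}

\begin{proof}
Countably many of the balls cover $U$. By lower semicontinuity, it suffices to bound $\Hd(\partial U)$ when $U$ is a finite union of such balls $B_i=B(z_i,r_i)$. Split $\partial U$ into disjoint Borel sets $\Gamma_i\subset\partial B_i$.

Fix $y\in U$ and let $p(x):=(x-y)/|x-y|$. If $y\in B_i$, then $p$ maps $\partial B_i$ bijectively onto $\mathbb S^{d-1}$. For $d\ge2$, its Jacobian at $x\in\partial B_i$ is
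\[
\frac{\langle x-y,x-z_i\rangle}{r_i|x-y|^d}
=\frac{|x-y|^2+r_i^2-|y-z_i|^2}{2r_i|x-y|^d}
\ge\frac{1}{2r_i|x-y|^{d-2}}\ge(2r_i)^{1-d}.
\]
Thus $\Hd(p(\Gamma_i))\ge(2r_i)^{1-d}\Hd(\Gamma_i)$, and this is trivially true for $d=1$ as well.

If $y\in B_i$ and $x\in\Gamma_i$, then the segment $[y,x)$ lies in $U$, whereas $x\notin U$. So $x$ is the first point outside $U$ on the ray from $y$ in the direction $p(x)$. It follows that the sets $p(\Gamma_i)$, for those $i$ with $y\in B_i$, are pairwise disjoint. Hence
\[
\sum_i\one_{B_i}(y)(2r_i)^{1-d}\Hd(\Gamma_i)\le\Hd(\mathbb S^{d-1}).
\]
Integrate this over $y\in U$ with respect to $\mu$, and use $\mu(B_i)\ge\kappa r_i^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $v:=M\one_E$, so that $0\le v\le1$. We claim that
\begin{equation}\label{eq:level}
\Var(\one_{\{v>t\}},\R^d)\le C\min\{t,1-t\}^{-(d-1)/d}\,|D\one_E|(\R^d)
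\end{equation}
for every $t\in(0,1)$ with $\Ld(\{v=t\})=0$; this excludes at most countably many $t$. If $\{v>t\}=\R^d$, there is nothing to prove, so assume that $v(x_0)\le t$ for some $x_0$. Let $U$ be the union of all balls with $(\one_E)_B=t$. A ball with mean value greater than $t$ can be enlarged concentrically until it contains $x_0$, and on the way its mean value passes through $t$. Therefore
\[
\{v>t\}\subset U\subset\{v\ge t\},
\]
so $U$ and $\{v>t\}$ differ by a null set. Now \eqref{eq:level} follows from \eqref{eq:isop} and Lemma \ref{lem:angle} with $\mu=|D\one_E|$.

The right-hand side of \eqref{eq:level} is integrable over $(0,1)$, so \eqref{eq:coarea1} gives $\Var(v,\R^d)\le C|D\one_E|(\R^d)$. By Theorem \ref{thm:sobolev}, $v\in W^{1,1}_\loc(\R^d)$, and then $\Vert\nabla v\Vert_{L^1(\R^d)}=\Var(v,\R^d)$.
\end{proof}

\section{The Cantor part}\label{sec:cantor}

To prove Theorem \ref{thm:D}, we use a variant of the Poincar\'e inequality in which, up to a small error, only the variation below the mean value appears. It comes from the usual compactness argument for inequalities of Ehrling type.

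\begin{lemma}\label{lem:onesided}
For every $\eta>0$ there is $K=K(d,\eta)$ such that for all balls $B$ and all $f\in\BV(B)$,
\[
\frac1{r_B}\int_B|f-f_B|\,dy\le\eta|Df|(B)+K|D(f_B-f)_+|(B).
\]
\end{lemma}

\begin{proof}
By scaling and translation, let $B$ be the unit ball. If the claim fails, there are functions $f_j$ with mean value zero such that $\Vert f_j\Vert_{L^1(B)}=1$, $|Df_j|(B)\le1/\eta$ and $|D(-f_j)_+|(B)\le1/j$. A subsequence converges in $L^1(B)$ to a function $f$ with mean value zero and norm $1$. By lower semicontinuity, $(-f)_+$ is constant. Its integral is $1/2$, so $f<0$ almost everywhere, which contradicts $f_B=0$.
\end{proof}

\begin{theorem}\label{thm:contact}
Let $0\le u\in\BV_\loc(\Om)$ and $Z:=\{x\in\Om\setminus S_u:M_\Om u(x)\le\widetilde u(x)\}$. Then $|Du|(Z)=0$.
\end{theorem}

\begin{proof}
Write $\mu:=|Du|$, and let $B=B(x,r)\Subset\Om$. On $Z\cap B$ we have $\widetilde u\ge M_\Om u\ge u_B$, so $(u_B-u)_+$ has approximate limit zero there. By Lemma \ref{lem:local} and the chain rule,
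\[
|D(u_B-u)_+|(B)\le\mu(B\setminus Z).
\]
Let $\phi_r$ be a standard mollifier at scale $r$. Since $\nabla\phi_r$ has integral zero, Lemma \ref{lem:onesided} gives
\[
|\nabla(u*\phi_r)(x)|\le\frac{C}{r^{d+1}}\int_B|u-u_B|\,dy
\le\frac{C}{r^d}\big(\eta\mu(B(x,r))+K\mu(B(x,r)\setminus Z)\big).
\]
Take open sets $V\Subset U\Subset\Om$. For small $r$, integrate over $x\in V$ and use Fubini's theorem. Letting $r\to0$ and then exhausting $U$ by the sets $V$, we obtain by lower semicontinuity
\[
\mu(U)\le C_1\eta\,\mu(U)+C_1K\mu(U\setminus Z),
\]
where $C_1$ depends only on $d$. The choice $\eta=1/(2C_1)$ yields $\mu(U)\le C\mu(U\setminus Z)$. Now let $U$ shrink to a compact set $F\subset Z$. Then $\mu(F)\le C\mu(U\setminus F)\to0$, and inner regularity gives $\mu(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The measure $|D^cu|=|D^c|u||$ is concentrated on $\Om\setminus S_u$, where $|u|$ has the Lebesgue value $|\widetilde u|$. So the first assertion follows from Theorem \ref{thm:contact} applied to $|u|$. For the second, assume $u\ge0$. Theorem \ref{thm:contact} shows that $|Du|(A_0)=0$ in \eqref{eq:singular}, and thus the derivative of $Mu$ is absolutely continuous.
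\end{proof}

\end{document}
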